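\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\nN}{\mathbb{N}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ula}{{\boldsymbol{\lambda}}}
\newcommand{\umu}{{\boldsymbol{\mu}}}
\newcommand{\unu}{{\boldsymbol{\nu}}}
\newcommand{\urho}{{\boldsymbol{\rho}}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title{Ordering families in type $B$:\\ a short proof in the integer case}
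\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a Weyl group of type $B$ with a weight function $L$ whose two
parameters have integer ratio. Guilhot and Jacon proved that Geck's preorder
$\preceq_L$ on $\Irr(W)$ is the dominance order on Lusztig's symbols. Their
proof rests on a long case analysis of adjacent symbols. We give a short proof
in which adjacency plays no role. After tensoring with the sign representation
if necessary, the smaller symbol has an entry which is missing from the larger
one. A counting argument then produces one step down from the larger symbol
towards the smaller, and this step is an instance of Pieri's rule.
\end{abstract}

\section{Introduction}

Let $W$ be a finite Coxeter group with a weight function $L$. By means of the
$\ba$-function, Lusztig \cite{Lu84,Lu03} has divided the set $\Irr(W)$ of
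complex irreducible representations into families. Building on work of
Spaltenstein \cite{Sp}, Geck \cite{Ge} has defined a preorder $\preceq_L$ on
$\Irr(W)$ from induction, truncated induction and the sign representation. Its
equivalence classes are the families \cite{Ge,GI}. Geck showed that it agrees
with the Kazhdan--Lusztig preorder for equal parameters, and conjectured that it
does so in general.

In type $B_n$ it is natural to compare $\preceq_L$ with the dominance order on
Lusztig's symbols, an order considered by Geck and Jacon \cite[Ch.~5]{GeJa}.
Geck and Iancu \cite{GI} proved that $\preceq_L$ always implies dominance, and
obtained the reverse implication for some parameters. Guilhot and Jacon
\cite{GuJa} established the reverse implication whenever the ratio of the
parameters is an integer; we know of no other proof in this generality. Most of
their work goes into showing that two adjacent symbols differ by a single box.
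This requires a reduction to one interval of parts, a ``double break lemma'' and
an analysis of six cases. Two further cases then relate adjacent symbols by
induction from a parabolic subgroup.

The purpose of this note is to give a short proof of their theorem. We keep from
\cite{GuJa} the plan of moving one box at a time by Pieri's rule, and the use of
the sign representation to avoid a bad configuration. The difference is that we
record a symbol by the multiplicities of its entries, and apply the sign
representation \emph{before} looking for a box. Multiplicities lie in
$\{0,1,2\}$, so when one multiplicity exceeds another, either the smaller is $0$
or the larger is $2$. The sign representation exchanges these two situations. We
may therefore assume that the larger symbol has a gap at an entry of the smaller
one. Such a gap tells us both which entries to move and which parabolic subgroup
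to induce from.

Section 2 fixes the notation, lists the standard facts that we quote, and states
the theorem. Section 3 contains the combinatorial step,
Proposition~\ref{step}, and Section 4 deduces the theorem from it. Two further
results are taken from the literature in \cite{GuJa}: Lusztig's result on
symbols with the same entries, and the implication of Geck and Iancu. Both have
brief proofs in our setting, which we include in Section 4.

\section{Families, symbols and their ordering}

\subsection{Geck's preorder}\label{preorder}

Let $(W,S)$ be a finite Coxeter system, $L:W\to\nN=\{0,1,2,\ldots\}$ a weight
function, and $\eps$ the sign representation. We write $\ba_E$ for the value of
Lusztig's $\ba$-function at $E\in\Irr(W)$. Let $J\subseteq S$ and
$M\in\Irr(W_J)$. The notation $M\uparrow E$ means that $E$ occurs in
$\Ind_{W_J}^W M$, and $M\rightsquigarrow_L E$ means that in addition
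$\ba_M=\ba_E$.

\begin{Def}[Geck \cite{Ge}]
The relation $\preceq_L$ is defined by induction on $|S|$. It is the smallest
reflexive and transitive relation on $\Irr(W)$ with the following properties.
\begin{enumerate}
\item[(P1)] If $J\subsetneq S$ and $M\preceq_L M'$ in $\Irr(W_J)$, and if
$M\uparrow E$ and $M'\rightsquigarrow_L E'$, then $E\preceq_L E'$.
\item[(P2)] If $E\preceq_L E'$, then $E'\otimes\eps\preceq_L E\otimes\eps$.
\end{enumerate}
\end{Def}

On a direct product of Coxeter groups, the $\ba$-function is the sum of those of
the factors, and $\preceq_L$ holds if and only if it holds in each factor
\cite[Remark~2.8]{GI}.

\subsection{Symbols in type $B_n$}

Let $W_n$ be the Weyl group of type $B_n$, with generators
$t,s_1,\ldots,s_{n-1}$, where $s_1,\ldots,s_{n-1}$ generate the symmetric group
$\fS_n$. We fix $b\in\nN$ and put $L(t)=b$ and $L(s_i)=1$. Rescaling $L$ does
not change $\preceq_L$, so this covers every integer ratio. We label
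representations as in \cite{GP}: $E^\alpha\in\Irr(\fS_n)$ by a partition
$\alpha$ of $n$, and $E^\ula\in\Irr(W_n)$ by an element
$\ula=(\lambda^1,\lambda^2)$ of the set $\Pi^2_n$ of bipartitions of $n$. We
write $\alpha'$ for the conjugate of $\alpha$, we put
$\bn(\alpha)=\sum_i(i-1)\alpha_i$, and $\unlhd$ is the dominance order on
partitions.

Let $N$ be at least the number of non-zero parts of $\lambda^1$ and of
$\lambda^2$. The \emph{symbol} of $\ula$ consists of the two \emph{rows}
\[
\fB^1(\ula)=\{\lambda^1_j-j+N+b\mid 1\le j\le N+b\},\qquad
\fB^2(\ula)=\{\lambda^2_j-j+N\mid 1\le j\le N\}.
\]
We speak simply of the rows and the entries of $\ula$. Any two subsets of $\nN$
of sizes $N+b$ and $N$ form the symbol of a unique bipartition, and adding $1$
to the sum of the entries adds $1$ to its rank. Put $r=2N+b$. Let $\ka(\ula)$ be
the partition formed by the $r$ entries of $\ula$, and let
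$m_\ula(z)\in\{0,1,2\}$ be the number of rows containing $z\in\nZ$.

Replacing $N$ by $N+1$ adds $1$ to every entry and appends two zeros. Hence the
condition $\ka(\ula)\unlhd\ka(\umu)$ does not depend on $N$. \emph{We fix
$N\ge n$ and use the same $N$ in all smaller ranks.} All entries then lie in
$\{0,\ldots,r-1\}$.

We shall use three standard facts.
\begin{enumerate}
\item[(F1)] We have $E^\alpha\otimes\eps=E^{\alpha'}$ and
$E^\ula\otimes\eps=E^{\ov\ula}$, where $\ov\ula=((\lambda^2)',(\lambda^1)')$
\cite[5.4.9, 5.5.6]{GP}. By \cite[I.(1.7)]{Mac}, the rows of $\ov\ula$ are the
complements in $\{0,\ldots,r-1\}$ of the rows of $\ula$, interchanged and
reflected by $z\mapsto r-1-z$. Thus
\begin{equation}\label{dual}
m_{\ov\ula}(r-1-z)=2-m_\ula(z)\qquad(0\le z\le r-1).
\end{equation}
\item[(F2)] We have $\ba_{E^\alpha}=\bn(\alpha)$ and
$\ba_{E^\ula}=\bn(\ka(\ula))-\bn(\ka(\emptyset,\emptyset))$; see
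\cite[Example~2.11]{GI} and \cite[Proposition~22.14]{Lu03}.
\item[(F3)] (Littlewood--Richardson rule, \cite[\S6.1]{GP}.) A standard
parabolic subgroup of $W_n$ has the form
$W_k\times\fS_{l_1}\times\cdots\times\fS_{l_h}$ with $k\ge0$ and
$k+\sum l_i=n$. Let
$M=E^\urho\boxtimes E^{\alpha^1}\boxtimes\cdots\boxtimes E^{\alpha^h}$ be one of
its irreducible representations. In terms of Schur polynomials in two sets of
variables $X$ and $Y$,
\[
\sch_{\rho^1}(X)\,\sch_{\rho^2}(Y)\prod_i\sch_{\alpha^i}(X,Y)
=\sum_{\ula\in\Pi^2_n}[\Ind M:E^\ula]\;\sch_{\lambda^1}(X)\,\sch_{\lambda^2}(Y).
\]
Likewise, for $M=E^{\alpha^1}\boxtimes\cdots\boxtimes E^{\alpha^h}$ induced to
$\fS_n$, we have
$\prod_i\sch_{\alpha^i}=\sum_\beta[\Ind M:E^\beta]\,\sch_\beta$.
\end{enumerate}

We write $\ula\preceq_L\umu$ for $E^\ula\preceq_L E^\umu$. Here is the result to
be proved.

\begin{Th}[Guilhot--Jacon \cite{GuJa}]\label{main}
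For all $b\in\nN$ and all $\ula,\umu\in\Pi^2_n$, we have
\[
\ka(\ula)\unlhd\ka(\umu)\iff\ula\preceq_L\umu .
\]
\end{Th}

The implication from right to left is due to Geck and Iancu
\cite[Theorem~7.11]{GI}. They also settled the cases $b\in\{0,1\}$, using
\cite{Sp}, and $b>n-1$.

\section{On the dominance order on symbols}

\subsection{A numerical criterion}

For $\ula,\umu\in\Pi^2_n$ and $z\in\nZ$, put
\[
D_{\ula,\umu}(z)=\frac12\sum_{w\in\nZ}\bigl(m_\umu(w)-m_\ula(w)\bigr)\,|w-z| .
\]
Part (a) below is the classical majorisation criterion of Hardy, Littlewood and
P\'olya \cite{HLP}. Parts (a) and (c) together recover the integer case of
\cite[Proposition~3.12]{GI}.

\begin{Lem}\label{D}
The function $D=D_{\ula,\umu}$ is integer-valued and has finite support.
Moreover:
\begin{enumerate}
\item[(a)] $\ka(\ula)\unlhd\ka(\umu)$ if and only if $D\ge0$;
\item[(b)] $D(z-1)-2D(z)+D(z+1)=m_\umu(z)-m_\ula(z)$;
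\item[(c)] $D_{\ov\umu,\ov\ula}(z)=D(r-1-z)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The two symbols have the same number of entries and the same sum of entries.
Since $\frac12|c|=\max(c,0)-\frac12c$, it follows that
\begin{equation}\label{plus}
D(z)=\sum_w\bigl(m_\umu(w)-m_\ula(w)\bigr)\max(w-z,0).
\end{equation}
So $D$ is integer-valued and vanishes for $z\le0$ and for $z\ge r$. For
$z\ge0$, it is the number of boxes of $\ka(\umu)$ to the right of column $z$,
minus the same number for $\ka(\ula)$. Hence $D\ge0$ means that
$\ka(\umu)'\unlhd\ka(\ula)'$. This gives (a), as conjugation reverses dominance
\cite[I.(1.11)]{Mac}. The second difference of $z\mapsto\frac12|w-z|$ is $1$ at
$w$ and $0$ elsewhere, which gives (b). Finally, (c) follows from the definition
of $D$ and \eqref{dual}.
\end{proof}

\subsection{Moving two entries towards a gap}

\begin{Prop}\label{step}
Assume that $\ka(\ula)\unlhd\ka(\umu)$ and that some entry of $\ula$ is not an
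entry of $\umu$. Then there are $\umu^*,\unu\in\Pi^2_n$ and integers $x<q<y$
such that:
\begin{enumerate}
\item[(a)] $\ka(\umu^*)=\ka(\umu)$, and $q$ is not an entry of $\umu^*$;
\item[(b)] the symbol of $\unu$ is obtained from that of $\umu^*$ by changing an
entry $x$ into $x+1$ and an entry $y$ into $y-1$, each within its row;
\item[(c)] $\ka(\ula)\unlhd\ka(\unu)\lhd\ka(\umu)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $D=D_{\ula,\umu}\ge0$, and let $T\neq\emptyset$ be the set of integers which
are entries of $\ula$ but not of $\umu$. For $p\in T$, Lemma~\ref{D}(b) gives
$2D(p)>D(p-1)+D(p+1)\ge0$. So $p$ lies in an open interval $(u,v)$ such that
$D>0$ on $(u,v)$ and $D(u)=D(v)=0$. We call it the interval of $p$. Applying
Lemma~\ref{D}(b) at its two ends, we get
\begin{equation}\label{ends}
m_\umu(u)>m_\ula(u)\quad\text{and}\quad m_\umu(v)>m_\ula(v).
\end{equation}
In particular $u$ and $v$ are entries of $\umu$.

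\medskip\noindent\textbf{Claim.} \emph{There are $\umu^*$ with
$\ka(\umu^*)=\ka(\umu)$, elements $p\le q$ of $T$ with the same interval
$(u,v)$, and indices $i,j$ with $u\in\fB^i(\umu^*)$ and $v\in\fB^j(\umu^*)$,
such that $p<q$ or $i\ne j$.}

\medskip
If two elements of $T$ have the same interval, or if an end of one of the
intervals lies in both rows of $\umu$, we can take $\umu^*=\umu$. Suppose that
neither happens. We then have $|T|$ disjoint intervals, with at least $|T|+1$
ends between them. Each end has $m_\umu=1$, hence $m_\ula=0$ by \eqref{ends}.
Thus $\umu$ has more distinct entries than $\ula$, and so more than $N+b$.
Consequently neither row of $\umu$ contains the other. Now take any $p=q\in T$,
with interval $(u,v)$. If $u$ and $v$ lie in different rows, take
$\umu^*=\umu$. If they lie in the same row, exchange $v$ with an entry which
lies only in the other row, and let $\umu^*$ be the result. This proves the
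claim.

\medskip
Let $x$ be the largest element of $\fB^i(\umu^*)$ below $p$, and let $y$ be the
smallest element of $\fB^j(\umu^*)$ above $q$. Then
\[
u\le x<p\le q<y\le v .
\]
As $p$ and $q$ are not entries of $\umu^*$, we have $x+1\notin\fB^i(\umu^*)$ and
$y-1\notin\fB^j(\umu^*)$. If $i=j$, then also $x+1\le p<q\le y-1$. So changing
$x$ into $x+1$ in row $i$, and $y$ into $y-1$ in row $j$, gives the symbol of
some $\unu\in\Pi^2_n$. By \eqref{plus}, $D_{\unu,\umu}$ is the indicator
function of the open interval $(x,y)$. This interval contains $p$ and is
contained in $(u,v)$, where $D\ge1$. Hence $D_{\unu,\umu}$ is non-negative and
non-zero, and $D_{\ula,\unu}=D-D_{\unu,\umu}\ge0$. Lemma~\ref{D}(a) now gives
(c).
\end{proof}

\begin{Exa}
Take $b=1$, $n=N=3$, $\ula=((1),(2))$ and $\umu=((2,1),\emptyset)$. The rows of
$\ula$ are $\{0,1,2,4\}$ and $\{0,1,4\}$, and those of $\umu$ are $\{0,1,3,5\}$
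and $\{0,1,2\}$. Here $T=\{4\}$ and $(u,v)=(3,5)$. Both ends lie in the first
row of $\umu$, so they cannot both be moved to $4$. Exchanging $5$ and $2$ gives
$\umu^*=(\emptyset,(3))$, with rows $\{0,1,2,3\}$ and $\{0,1,5\}$. Both moves
are now possible, and they give $\unu=\ula$.
\end{Exa}

\section{Proof of the theorem}

\subsection{Induction in terms of symbols}

Put $\ka(E^\ula)=\ka(\ula)$ and $\ka(E^\alpha)=\alpha$. For $M$ as in (F3), let
$\ka(M)$ be the sum, part by part, of the partitions attached to its factors.

\begin{Lem}\label{ind}
Let $W$ be $W_n$ or $\fS_n$, and let $M\uparrow E$ with $E\in\Irr(W)$. Then
$\ka(E)\unlhd\ka(M)$, with equality if and only if $M\rightsquigarrow_L E$.
\end{Lem}

\begin{proof}
Suppose that $W=W_n$ and $E=E^\ula$. In (F3), take $N+b$ variables $X$ and $N$
variables $Y$, and multiply by the two Vandermonde determinants. We obtain
\begin{equation}\label{alt}
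A_\urho\prod_i\sch_{\alpha^i}(X,Y)=\sum_{\unu\in\Pi^2_n}[\Ind M:E^\unu]\,A_\unu ,
\end{equation}
where $A_\unu=\det(X_c^{\,z})_{c,\;z\in\fB^1(\unu)}\cdot
\det(Y_c^{\,z})_{c,\;z\in\fB^2(\unu)}$, each row of the symbol being listed in
decreasing order. Distinct $A_\unu$ have no monomial in common. So the left-hand
side contains a monomial whose exponents are the entries of $\ula$. This monomial
is the product of a monomial of $A_\urho$ and a monomial of each
$\sch_{\alpha^i}$. Any $j$ exponents of the first add up to at most
$\ka(\urho)_1+\cdots+\ka(\urho)_j$. Any $j$ exponents of a monomial of
$\sch_\alpha$ add up to at most $\alpha_1+\cdots+\alpha_j$
\cite[I.(6.5)]{Mac}. Hence $\ka(E)\unlhd\ka(M)$. For $W=\fS_n$ and $E=E^\beta$,
apply the same bound to the monomial with exponents $\beta$, which occurs in
$\prod_i\sch_{\alpha^i}$ by (F3).

In both cases (F2) gives $\ba_E-\ba_M=\bn(\ka(E))-\bn(\ka(M))$. The last
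assertion follows, because
$\bn(\beta)=\sum_{j\ge1}(|\beta|-\beta_1-\cdots-\beta_j)$ is strictly decreasing
for the dominance order.
\end{proof}

Let $\eps_l=E^{(1^l)}$ be the sign representation of $\fS_l$. The next lemma is
the form of Pieri's rule that we need; compare \cite[Ch.~22]{Lu03} and
\cite[Lemmas~7.6 and~7.10]{GI}.

\begin{Lem}\label{pieri}
Let $\umu\in\Pi^2_n$ and $q\in\nN$. Assume that no row of $\umu$ contains both
$q$ and $q+1$, and that $\umu$ has $l\ge1$ entries greater than $q$, counted
with multiplicity. Subtracting $1$ from each of these gives the symbol of a
bipartition $\umu[q]$ of $n-l$, and:
\begin{enumerate}
\item[(a)] $E^{\umu[q]}\boxtimes\eps_l\uparrow E^\unu$ whenever the symbol of
$\unu$ is obtained from that of $\umu[q]$ by adding $1$ to $l$ entries, each
within its row;
\item[(b)] $E^{\umu[q]}\boxtimes\eps_l\rightsquigarrow_L E^\umu$.
\end{enumerate}
\end{Lem}

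\begin{proof}
The hypothesis ensures that the subtraction creates no repetition within a row.
The polynomial $\sch_{(1^l)}$ is the sum of all square-free monomials of degree
$l$. So $A_{\umu[q]}\,\sch_{(1^l)}(X,Y)$ is the sum of the $A_\unu$ with $\unu$
as in (a), and (a) follows from \eqref{alt}. Since
$\ka(\umu)=\ka(\umu[q])+(1^l)$, part (b) follows from (a) and Lemma~\ref{ind}.
\end{proof}

\subsection{Symbols with the same entries}

The following is a consequence of Lusztig's description of the families
\cite[\S23.1]{Lu03}. The argument is his method of removing gaps and tensoring
with $\eps$.

\begin{Lem}[Lusztig]\label{family}
If $\ula,\umu\in\Pi^2_n$ and $\ka(\ula)=\ka(\umu)$, then $\ula\preceq_L\umu$.
\end{Lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $m=m_\ula=m_\umu$.

Suppose first that $m(q)<m(q+1)$ for some $q\in\nN$. Then $m(q)=0$ or
$m(q+1)=2$. By (P2) and \eqref{dual}, the second case reduces to the first on
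replacing $(\ula,\umu,q)$ by $(\ov\umu,\ov\ula,r-2-q)$. So let $m(q)=0$. Then
$\ula[q]$ and $\umu[q]$ are defined and have the same entries, and
$\ula[q]\preceq_L\umu[q]$ by induction. We conclude by Lemma~\ref{pieri}(b) and
(P1).

Otherwise $m$ is weakly decreasing on $\nN$, and the entries of multiplicity $1$
are consecutive integers. The two symbols differ only in the distribution of
these entries between the rows. By transitivity, we may assume that they differ
by exchanging two such entries $q$ and $q+1$ lying in different rows. Then
$\ula[q]=\umu[q]$, and Lemma~\ref{pieri}(b) and (P1) apply again.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent\textbf{Dominance implies $\preceq_L$.}
Let $\ka(\ula)\unlhd\ka(\umu)$. We argue by induction on the non-negative
integer $\delta(\ula,\umu)=\sum_zD_{\ula,\umu}(z)$. If $\ka(\ula)=\ka(\umu)$,
apply Lemma~\ref{family}. If not, there is a $z$ with $m_\ula(z)>m_\umu(z)$, and
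then
\[
m_\umu(z)=0\qquad\text{or}\qquad m_\ula(z)=2 .
\]
In the second case, $r-1-z$ is an entry of $\ov\umu$ but not of $\ov\ula$, by
\eqref{dual}. Replacing $(\ula,\umu)$ by $(\ov\umu,\ov\ula)$ affects neither the
hypothesis nor $\delta$, by Lemma~\ref{D}, nor the conclusion, by (P2). So we
may assume that some entry of $\ula$ is not an entry of $\umu$.

Take $\umu^*$, $\unu$ and $x<q<y$ as in Proposition~\ref{step}. We have
$\delta(\ula,\unu)=\delta(\ula,\umu)-\delta(\unu,\umu)<\delta(\ula,\umu)$, so
$\ula\preceq_L\unu$ by induction. As $q$ is not an entry of $\umu^*$,
Lemma~\ref{pieri} applies to $\umu^*$ and $q$. The symbol of $\umu^*$ is
recovered from that of $\umu^*[q]$ by raising $l$ entries, among which is $y-1$
but not $x$. Raising the same entries, with $x$ in place of $y-1$, gives the
symbol of $\unu$. Therefore
\[
E^{\umu^*[q]}\boxtimes\eps_l\uparrow E^\unu
\quad\text{and}\quad
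E^{\umu^*[q]}\boxtimes\eps_l\rightsquigarrow_L E^{\umu^*},
\]
and $\unu\preceq_L\umu^*$ by (P1). Finally $\umu^*\preceq_L\umu$ by
Lemma~\ref{family}. Hence $\ula\preceq_L\umu$.

\medskip
\noindent\textbf{The converse.}
We show that $E\preceq_L E'$ implies $\ka(E)\unlhd\ka(E')$, for the groups $W_n$
and $\fS_n$ together, by induction on $|S|$. The relation
$\ka(E)\unlhd\ka(E')$ is reflexive and transitive, so it suffices to check that
it has properties (P1) and (P2). Property (P2) follows from (F1): use
Lemma~\ref{D}(a),(c) for $W_n$, and conjugation of partitions for $\fS_n$. Now
let $M,M',E,E'$ be as in (P1). The relation $M\preceq_L M'$ holds factor by
factor (\S\ref{preorder}). Applying the induction hypothesis to each factor and
adding, we get $\ka(M)\unlhd\ka(M')$. By Lemma~\ref{ind},
\[
\ka(E)\unlhd\ka(M)\unlhd\ka(M')=\ka(E').
\]
This completes the proof of Theorem~\ref{main}.\qed

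\begin{Rem}
The description of adjacent symbols in \cite[\S3]{GuJa} comes out as a
by-product. Suppose that $\ka(\ula)\lhd\ka(\umu)$ with no symbol strictly in
between. After passing to $(\ov\umu,\ov\ula)$ if necessary,
Proposition~\ref{step} applies and forces $\ka(\unu)=\ka(\ula)$. So
$D_{\ula,\umu}$ is the indicator function of an interval, a property which is
preserved by the reflection in Lemma~\ref{D}(c). By Lemma~\ref{D}(b), the
partitions $\ka(\ula)$ and $\ka(\umu)$ differ by moving a single box.
\end{Rem}

\end{document}
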